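# On the Nonintegrability and Chaos of a three species food chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joy [1996] inferred from the Painlevé test that a three species food chain model is nonintegrable, and found chaos in it numerically. We prove stronger forms of both assertions. For all positive values of the parameters, the derivatives of any nonconstant local analytic first integral with respect to the two predator populations are algebraically independent. Hence no such integral, time dependent or not, is algebraic, Liouvillian or even differentially algebraic. We also prove, without numerical calculation, that if the coexistence equilibrium of the two lower species is unstable, then the chain is chaotic for every sufficiently large prey growth rate $A$. It then has a topological horseshoe whose number of symbols grows at least linearly with $A$.

Short Title: Nonintegrability and chaos in a food chain

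## 1. Introduction

Chaos in food chains has been widely studied since the simulations of Hastings & Powell [1991]. Painlevé analysis was applied to a variant of their model by Rai [1995]. Joy [1996] corrected that analysis, showed that the variant fails the Painlevé test, and computed positive Lyapunov exponents along one line in parameter space. These findings are evidence rather than proof. In particular, failure of the test does not exclude integration in closed form, as the equation $\dot x=1/x$ shows.

Rigorous results on first integrals exist for three species Lotka–Volterra systems, for example [Karim et al., 2023]. They concern particular classes of integrals, such as those of Darboux type. A much stronger kind of nonintegrability is maximality of the Galois groupoid [Umemura, 1996; Malgrange, 2001]. It has been studied mainly for the Painlevé equations, which preserve a volume [Casale, 2008; Casale & Weil, 2018; Casale & Davy, 2020].

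In Sec. 3 we prove nonintegrability of this kind for the food chain, with no exceptional parameter values. We follow Casale's strategy of excluding invariant transverse structures one at a time. Nogueira & Reis [2026] have used expansions along an invariant surface, with an obstruction from a simple pole, to exclude invariant foliations of Painlevé equations. Our Lemma 3 is an argument of the same type.

Analytical work on food chain chaos has concentrated on singular orbits and singular return maps of the Hastings–Powell equations [De Feo & Rinaldi, 1998; Deng, 2001, 2004; Deng & Hines, 2002]. In Sec. 4 we prove chaos for the flow of the present model. One inequality is assumed, and only the control parameter $A$ of [Joy, 1996] is taken large. We know of no earlier proof of nonintegrability or of chaos for this model.

## 2. The Model

The prey $X$, the predator $Y$ and the top predator $Z$ obey

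$$
\dot X=AX\Big(1-\frac XK\Big)-\frac{BXY}{X+D_1},\quad
\dot Y=-CY+DXY-\frac{EYZ}{Y+D_2},\quad
\dot Z=-FZ+GYZ. \tag{1}
$$

The dot is $d/dt$, and all ten parameters are positive. Following Joy [1996], put $X=Kx$, $Y=KAy/B$, $Z=KA^2z/(EB)$ and $T=At$. Then

$$
\frac{dx}{dT}=\frac{x\,(g-y)}{x+a},\qquad
\frac{dy}{dT}=y\Big(cx-b-\frac z{y+d}\Big),\qquad
\frac{dz}{dT}=z(fy-e), \tag{2}
$$

where $g=g(x)=(1-x)(x+a)$ and

$$
a=\frac{D_1}K,\quad b=\frac CA,\quad c=\frac{KD}A,\quad d=\frac{BD_2}{KA},\quad e=\frac FA,\quad f=\frac{GK}B .
$$

A first integral is a function $H(T,x,y,z)$ that is constant along solutions. It may or may not depend on $T$.

## 3. Galois Test

**Theorem 1.** *Let $a,\dots,f$ be positive. Let $H$ be a nonconstant first integral of (2), holomorphic on some connected open subset of $\mathbb C^4$. Then the functions*
$$\partial_y^i\partial_z^jH\qquad(i+j\ge1)$$
*are algebraically independent over $\mathbb C(T,x,y,z)$.*

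A function is called differentially algebraic if it and its partial derivatives generate a field of finite transcendence degree. This class contains the algebraic, Darboux, elementary and Liouvillian functions. It also contains everything obtained by composing these with elliptic, hypergeometric or Painlevé functions. By Theorem 1, it contains no nonconstant first integral of (2).

The components of the time $-T$ flow map are first integrals. So no component of the general solution is differentially algebraic as a function of time and the initial populations.

The test has three steps. We expand about the invariant plane $y=0$, exclude three kinds of invariant structure, and then determine the Galois groups of all orders.

### Step 1. Expansion about $y=0$

Let $u=\log y$ and $v=\log z$. Subscripts $u,v$ denote derivatives. Put

$$
\zeta=\frac z{de},\qquad \kappa=\frac{b+ac}e,\qquad q=\zeta+\kappa,\qquad \theta=\partial_v=\zeta\partial_\zeta,\qquad \delta=x(1-x)\partial_x .
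$$

Multiplying the vector field (2) by $N=g/(g-y)$ gives a derivation of $\mathbb F=\mathbb C(x,y,z)$:

$$
\mathcal D=\delta+P\partial_u+Q\partial_v,\qquad P=N\Big(cx-b-\frac z{y+d}\Big),\qquad Q=N(fy-e).
$$

First integrals are the solutions of $\mathcal DH+N\partial_TH=0$. Note that $Q_v=0$.

The coefficient of $y^j$ in $N$ is $g^{-j}$. The first coefficients of $P$ and $Q$ are

$$
\begin{aligned}
P_0&=cx-b-e\zeta=c(x+a)-eq, & P_1&=e\zeta/d+P_0/g, & P_2&=-e\zeta/d^2+P_1/g,\\
Q_0&=-e, & Q_1&=f-e/g, & Q_2&=Q_1/g .
\end{aligned}
$$

For $h=h(x,\zeta)$ we have

$$
\mathcal D(y^mh)=y^mL_mh+\sum_{j\ge1}y^{m+j}(mP_j+Q_j\theta)h,\qquad L_m=\delta-e\theta+mP_0 .
$$

We regard functions algebraic over $\mathbb C(x,\zeta)$ as Puiseux series in $x+a$. Such a series $h$ is *regular* if all its exponents are nonnegative integers. In that case $\bar h$ denotes its value at $x=-a$. The *degree* of a Laurent polynomial in $\zeta$ is its highest exponent.

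**Lemma 1.** *Let $h$ be algebraic over $\mathbb C(x,\zeta)$ and let $m\in\mathbb Q$.*

*(a) If $m\ne0$ and $L_mh=0$, then $h=0$.*

*(b) If $(x+a)L_mh$ is regular, then $h$ and $L_mh$ are regular. A regular series annihilated by $L_0$ is determined by its value at $x=-a$.*

*(c) If $L_1h\in\mathbb C(x)[\zeta]$ has degree at most $n$, then $h\in\mathbb C(x)[\zeta,\zeta^{-1}]$ has degree at most $n-1$. Suppose also that $L_1h$ has no pole at $x=0$, and that the lowest term of $h$ is $w(x)\zeta^{-j}$ with $j>0$. Then $j<\kappa$, $\bar w\neq0$ and $\overline{\delta w}\ne0$.*

*(d) Let $R\in\mathbb C(x)[\zeta,\zeta^{-1}]$ be regular, of degree at most $n$. If $h$ is rational and $L_2h-R/g^2$ is regular, then $\bar R$ has degree at most $n-1$.*

*(e) Let $h$ depend only on $\zeta$. If $(\theta+mq)h=0$ with $m\neq0$, or if $(\theta-q)h$ is constant, then $h=0$.*

*Proof.* (a) Expand $h$ in descending powers of $\zeta$. Only the term $-me\zeta h$ of $L_mh$ raises the top exponent, so it cannot be cancelled.

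(b) The factor $x(1-x)$ does not vanish at $x=-a$. If $r$ is the least exponent of $h$ outside $\{0,1,2,\dots\}$, then $L_mh$ contains the exponent $r-1$. This is fractional or at most $-2$, contrary to the hypothesis. Similarly, a series with lowest exponent $r\ge1$ cannot be annihilated by $L_0$.

(c) By (a), $h$ equals all its conjugates, so it is rational. Suppose it has a pole of order $s$ at $\zeta=r(x)\ne0$, with leading coefficient $l(x)$. The polar terms of orders $s+1$ and $s$ in $L_1h$ give

$$\delta r=-er,\qquad \delta l/l=er+b-cx-se .$$

As $x\to0$, $r$ grows like $x^{-e}$, whereas $\delta l/l$ is bounded because $l$ is algebraic. So there is no such pole, and $h=\sum h_i(x)\zeta^i$ is a Laurent polynomial. The degree bound follows as in (a).

The coefficient of $\zeta^i$ in $L_1h$ is $(\delta+cx-b-ei)h_i-eh_{i-1}$. Under the additional hypothesis, downward induction shows that no $h_i$ has a pole at $x=0$. The lowest coefficient satisfies $\delta w=(b-ej-cx)w$, so

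$$w=\text{const}\cdot x^{b-ej}(1-x)^{c-b+ej}.$$

Hence $ej\le b<e\kappa$ and $\bar w\neq0$. Finally, $\overline{\delta w}=e(\kappa-j)\bar w\ne0$.

(d) As in (b), $h$ has at most a simple pole at $x=-a$. Thus $h-w/g$ is regular for some $w\in\mathbb C(\zeta)$, and $R+w\,\delta g-gL_2w$ vanishes to second order at $x=-a$. This says that

$$
\bar R=a(1+a)^2w,\qquad \overline{\partial_xR}+w\,\overline{\partial_x\delta g}+e(1+a)(\theta+2q)w=0 .
$$

If $w$ had degree $n$, the second equation would contain an uncancelled term in $\zeta^{n+1}$.

(e) The homogeneous case is proved as in (a). Suppose $(\theta-q)h$ is a nonzero constant. Averaging over conjugates, we may take $h$ rational. It has no finite nonzero pole, since $\theta$ would raise its order. So $h$ is a Laurent polynomial, necessarily of degree $-1$. Its lowest term, in $\zeta^{-j}$ with $j\ge1$, is multiplied by $-j-\kappa\ne0$ and is not cancelled. This is a contradiction. ∎

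Below, (a)–(e) refer to this lemma.

### Step 2. Three obstructions

**Lemma 2.** *Let $\lambda,\mu\in\mathbb C$ and $\Omega=\lambda P_u+\mu N$. Suppose that $\alpha,\beta\in\mathbb F$ satisfy $\alpha_v=\beta_u$ and*

$$
\mathcal D\alpha+P_u\alpha+Q_u\beta=\Omega_u,\qquad \mathcal D\beta+P_v\alpha=\Omega_v. \tag{3}
$$

*Then $\lambda=\mu=0$ and $\alpha=\beta=0$.*

*Proof.* Since $\alpha_v=\beta_u$, the Laurent expansions in $y$ have the form

$$\alpha=m(x)+S_u,\qquad \beta=\psi(x,\zeta)+S_v,\qquad S=\sum_{j\ne0}S_jy^j,$$

with rational coefficients. The first equation of (3) becomes

$$\partial_u(\mathcal DS+mP+\psi Q-\Omega)=-\delta m. \tag{4}$$

The left side has no term in $y^0$. So $m$ is constant, and the expression in parentheses has no term in $y^j$ for $j\ne0$. By (a), $S$ contains no negative powers of $y$.

The second equation of (3) at order $y^0$ gives $L_0(\psi+m\zeta)=0$, so $\psi$ is regular. Equation (4) at order $y$ gives

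$$L_1S_1=(\lambda-m)P_1+\mu/g-Q_1\psi. \tag{5}$$

By (b), $S_1$ is regular and the residue of the right side at $x=-a$ vanishes. Thus $\bar\psi=(\lambda-m)q-\mu/e$.

Let $\omega$ be the power series in $x+a$ with $\delta\omega=e\omega$ and $\bar\omega=1$, so that $L_0(\omega\zeta)=0$. By (b),

$$\psi=\lambda\omega\zeta-m\zeta+(\lambda-m)\kappa-\mu/e .$$

The right side of (5) is therefore a polynomial in $\zeta$ of degree at most 1. By (c), $S_1$ has degree at most 0.

At order $y^2$, (4) gives

$$L_2S_2+(P_1+Q_1\theta)S_1=(2\lambda-m)P_2+\mu/g^2-Q_2\psi .$$

Modulo regular functions, $P_2\equiv P_1/g$ and $(P_1+Q_1\theta)S_1\equiv(L_1S_1-\delta S_1)/g$. Using (5), we obtain

$$L_2S_2\equiv(\lambda P_1+\delta S_1)/g .$$

Apply (d) with $n=1$ and $R=\lambda gP_1+g\,\delta S_1$. Since $\bar R=-\lambda eq$, we get $\lambda=0$. Then (b) gives $\overline{\delta S_1}=0$.

Now $\psi=-mq-\mu/e$, and (5) reads

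$$L_1S_1=m\Big(f-\frac ed\Big)\zeta+f\Big(m\kappa+\frac\mu e\Big)-\frac{mc}{1-x}.$$

By (c) and $\overline{\delta S_1}=0$, there are no negative powers of $\zeta$ in $S_1$. The coefficient of $\zeta$ then shows that $S_1=m(1/d-f/e)$ is constant. The left side thus has no pole at $x=1$, so $m=0$. It follows that $S_1=0$, $\mu=0$ and $\psi=0$. Finally, (4) and (a) give $S=0$. ∎

For $h\in\mathbb F$, take $(\alpha,\beta)$ to be $(h_u,h_v)$ or $(h_u/h,h_v/h)$. Lemma 2 then gives

$$
\mathcal Dh=\mu N\ \Longrightarrow\ \mu=0,\ h\in\mathbb C;\qquad\quad
\mathcal Dh=\lambda P_uh,\ \lambda\ne0\ \Longrightarrow\ h=0. \tag{6}
$$

In particular, the field of constants of $(\mathbb F,\mathcal D)$ is $\mathbb C$.

Cross differentiation of (3) gives $\mathcal D(\alpha_v-\beta_u)=-P_u(\alpha_v-\beta_u)$. By (6), the hypothesis $\alpha_v=\beta_u$ in Lemma 2 is therefore automatic.

**Lemma 3.** *The Riccati equation*

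$$\mathcal Dp=P_v+P_up-Q_up^2 \tag{7}$$

*has no solution algebraic over $\mathbb F$.*

*Proof.* A solution is nonzero. Expand it as a Puiseux series $\sum p_jy^j$, with coefficients algebraic over $\mathbb C(x,\zeta)$ and lowest exponent $m$.

- If $m<-1$, the lowest term of $Q_up^2$ is not cancelled.
- If $m=-1$, then $L_1(1/p_m)=Q_1$, contrary to (b).
- If $-1<m<0$, then $L_mp_m=0$, contrary to (a).

So $m\ge0$. The least fractional exponent $r$ would satisfy $L_rp_r=0$, so all exponents are integers.

At orders $y^0$ and $y$ we get

$$
L_0(p_0-q)=0,\qquad L_1p_1=\theta P_1+P_1p_0-Q_1(p_0^2+\theta p_0).
$$

By (b), $p_0$ and $p_1$ are regular, and the residue of the last right side vanishes. With $w=\bar p_0-q$, this says $\theta w+qw+w^2=0$. If $w\ne0$, then $(\theta-q)(1/w)=1$, contrary to (e). So $w=0$, and $p_0=q$ by (b). Hence

$$L_1p_1=\frac{e\zeta}d(1+q)-f(q^2+\zeta)+\frac{cq}{1-x}. \tag{8}$$

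By (c), $p_1$ is a Laurent polynomial of degree at most 1.

At order $y^2$,

$$L_2p_2=-Q_1(\theta+2q)p_1+\big[\theta P_2+2qP_2-Q_2(2q^2+\zeta)\big].$$

The bracket is a polynomial in $\zeta$. Its term in $g^{-2}$ has numerator $\theta P_0+2qP_0+e(2q^2+\zeta)=2cq(x+a)$, so its pole at $x=-a$ is at most simple. By (b), $(\theta+2q)\bar p_1$ is therefore a polynomial in $\zeta$.

A lowest term $l(x)\zeta^{-j}$ of $p_1$ with $j>0$ would now require $(2\kappa-j)\bar l=0$, contrary to (c). Thus $p_1=h_1(x)\zeta+h_0(x)$.

The coefficient of $\zeta^2$ in (8) shows that $h_1$ is constant. The coefficient of $\zeta$ shows that the polar part of $h_0$ at $x=1$ is $-c/(e(1-x))$. The polar part at $x=1$ of the coefficient of $\zeta^0$ then gives

$$-\frac ce(1+c-b)=c\kappa .$$

This means $1+c+ac=0$, which is impossible. ∎

The next equation is Lie's condition that the flow of $\mathcal D$ preserve the second order equations $d^2u/dv^2=\Pi(du/dv)$ on the planes $x=\text{const}$. Here $p$ is an indeterminate, and $\mathcal D$ acts on the coefficients of $\Pi$.

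**Lemma 4.** *No polynomial $\Pi=\pi_0+\pi_1p+\pi_2p^2+\pi_3p^3$ with $\pi_i\in\mathbb F$ satisfies*

$$
\mathcal D\Pi+(P_v+P_up-Q_up^2)\,\partial_p\Pi-(P_u-3Q_up)\Pi
=P_{vv}+2P_{uv}p+P_{uu}p^2-Q_{uu}p^3. \tag{9}
$$

*Proof.* Write $\Pi=\sum\Pi_jy^j$ and $\pi_i=\sum\pi_{ij}y^j$. A lowest term with $j<0$ would satisfy $(L_j-e\zeta\partial_p)\Pi_j=0$. Its top coefficient in $p$ would then contradict (a).

At order $y^0$ we have $(L_0-e\zeta\partial_p)\Pi_0=-e\zeta$. This operator is a derivation that annihilates $w=p-q$. Hence

$$\Pi_0=\zeta+\sum_{i=0}^3\varphi_iw^i,\qquad L_0\varphi_i=0,$$

and the $\varphi_i$ are regular.

At order $y$, (9) equates $(L_1-e\zeta\partial_p)\Pi_1$ to an expression with at most a simple pole at $x=-a$. Applying (b) to the coefficients of $p^3,\dots,p^0$ in turn shows that its residue vanishes:

$$\theta\bar\Pi_0+(\zeta+qp-p^2)\,\partial_p\bar\Pi_0-(q-3p)\bar\Pi_0=\zeta+2\zeta p+qp^2-p^3 .$$

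Collecting powers of $w$, and using $\theta w=-\zeta$, we find

$$
\begin{aligned}
(\theta+2q)\bar\varphi_0&=0, & (\theta+q)(\bar\varphi_1+q)+3\bar\varphi_0&=0,\\
\theta\bar\varphi_2+2(\bar\varphi_1+q)&=0, & (\theta-q)\bar\varphi_3+\bar\varphi_2+1&=0 .
\end{aligned}
$$

By (e), $\bar\varphi_0=0$ and $\bar\varphi_1=-q$. Then $\bar\varphi_2$ is constant, and (e) gives $\bar\varphi_3=0$ and $\bar\varphi_2=-1$. By (b),

$$\pi_{30}=0,\qquad \pi_{20}=-1,\qquad \pi_{10}=2q-\kappa-\omega\zeta .$$

The coefficients of $p^3$ and $p^2$ in (9) are

$$
\mathcal D\pi_3+2P_u\pi_3+Q_u\pi_2=-Q_{uu},\qquad
\mathcal D\pi_2+3P_v\pi_3+P_u\pi_2+2Q_u\pi_1=P_{uu}.
$$

At order $y$, the first gives $L_1\pi_{31}=0$, so $\pi_{31}=0$. The second gives $L_1\pi_{21}=2P_1-2Q_1\pi_{10}$. By (b) and (c), $\pi_{21}$ is regular and has degree at most 0.

At order $y^2$, the first equation gives

$$L_2\pi_{32}=-Q_1\pi_{21}-2Q_2=R/g^2,\qquad R=(e-fg)(g\pi_{21}+2).$$

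Here $R$ has degree at most 0 and $\bar R=2e\ne0$. This contradicts (d). ∎

### Step 3. The Galois groups

Consider the equations $\mathcal DI_1=\mathcal DI_2=0$ and $\mathcal DI_3=N$, with

$$\Delta=I_{1,u}I_{2,v}-I_{1,v}I_{2,u}\ne0 .$$

Fix $n\ge2$ and treat the derivatives $\partial_u^i\partial_v^jI_l$, for $1\le i+j\le n$, as indeterminates. Let $\mathcal A_n$ be the ring generated over $\mathbb F$ by these and $\Delta^{-1}$. Differentiating the three equations with respect to $u$ and $v$ gives an inhomogeneous linear system, which extends $\mathcal D$ to $\mathcal A_n$. For example, $\mathcal D\Delta=-P_u\Delta$.

Let $J_l$ be the Taylor polynomial of $I_l$ in $(u,v)$ of order $n$, without its constant term. The truncated monomials in $J_1,J_2$ form a fundamental set of solutions of the homogeneous system, and $J_3$ solves the inhomogeneous one.

Let $\Gamma_n$ be the group of $n$-jets of substitutions

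$$(J_1,J_2,J_3)\mapsto\big(\phi(J_1,J_2),\ J_3+\chi(J_1,J_2)\big),$$

where $\phi$ is a local diffeomorphism of $(\mathbb C^2,0)$ and $\chi(0)=0$. This group acts on $\mathcal A_n$ and commutes with $\mathcal D$. It acts simply transitively on the possible values of the jets.

We use the following standard facts of Picard–Vessiot theory [van der Put & Singer, 2003, Chap. 1], which apply because $\mathbb F$ has constants $\mathbb C$. Let $\mathfrak m$ be a maximal differential ideal of $\mathcal A_n$. Then $\mathcal A_n/\mathfrak m$ is a domain, and its fraction field $\mathbb E$ has constants $\mathbb C$. The Galois group $\mathcal G$ of $\mathbb E/\mathbb F$ is the stabilizer of $\mathfrak m$ in $\Gamma_n$, and its dimension is the transcendence degree of $\mathbb E/\mathbb F$. Elements fixed by $\mathcal G$ lie in $\mathbb F$. Elements fixed by the identity component $\mathcal G^0$ are algebraic over $\mathbb F$.

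**Lemma 5.** *$\mathcal G=\Gamma_n$, and consequently $\mathfrak m=0$.*

*Proof.* Write $\Gamma_n=GL_2\ltimes U$, with $U$ unipotent.

Suppose the image of $\mathcal G^0$ in $GL_2$ is solvable. By the Lie–Kolchin theorem, there is a nonzero constant combination $I$ of $I_1,I_2$ such that $\mathcal G^0$ only rescales $(I_u,I_v)$. We have

$$\mathcal DI_u=-P_uI_u-Q_uI_v,\qquad \mathcal DI_v=-P_vI_u .$$

If $I_u=0$, then $I_v=0$, contrary to $\Delta\neq0$. So $p=-I_v/I_u$ is an algebraic solution of (7), contrary to Lemma 3.

The image of $\mathcal G$ therefore contains $SL_2$. If it were not $GL_2$, a positive power of $\Delta$ would lie in $\mathbb F$, contrary to (6). Levi subgroups are conjugate, so after translating $\mathfrak m$ we may assume that $\mathcal G=GL_2\ltimes(\mathcal G\cap U)$.

The Lie algebra of $U$ is graded. Its part of degree $j$ consists of the homogeneous polynomials of degree $j$ in two variables $w_1,w_2$ and, for $j<n$, the space $V_j$ of plane vector fields with homogeneous coefficients of degree $j+1$.

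This algebra is generated in degree 1. For the polynomials this is clear. The $GL_2$-module $V_{j+1}$ is the sum of two nonisomorphic irreducible modules: the divergence free fields and the multiples of the Euler field. The bracket

$$[w_1^2\partial_{w_1},\,w_2^{j+1}\partial_{w_1}]=-2w_1w_2^{j+1}\partial_{w_1}$$

lies in neither of them. Hence $[V_1,V_j]=V_{j+1}$.

Thus $U/[U,U]$ is the module of pairs $(\phi_2,\chi_1)$, where $\phi_2$ is the quadratic part of $\phi$ and $\chi_1$ is the linear part of $\chi$. It is the sum of the divergence free quadratic fields and two copies of the linear forms. If $\mathcal G\cap U\ne U$, the image of $\mathcal G\cap U$ is a proper submodule. By Schur's lemma, one of the following holds throughout $\mathcal G\cap U$.

(i) *$\mu\chi_1=\lambda\operatorname{div}\phi_2$ for a fixed $(\lambda,\mu)\ne(0,0)$.* Then

$$\alpha=\mu I_{3,u}-\lambda\Delta_u/\Delta,\qquad \beta=\mu I_{3,v}-\lambda\Delta_v/\Delta$$

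are fixed by $\mathcal G$, so they lie in $\mathbb F$. Differentiating $\mathcal D(\mu I_3-\lambda\log\Delta)=\Omega$ shows that they satisfy (3). This contradicts Lemma 2.

(ii) *$\phi_2=\ell(w)\,w$ for a linear form $\ell$.* Let $I$ be the combination of the jets $J_1,J_2$ with $I_u=1$ and $I_v=-p$. Its coefficients have degree at most 1 in $p$, so

$$\Pi(p)=-(I_{vv}+2I_{uv}p+I_{uu}p^2)$$

has degree at most 3. It is unchanged by $GL_2$. It is also unchanged by $I\mapsto I(1+\ell)$, because the linear part of $I$ vanishes in the direction $(p,1)$. So $\Pi\in\mathbb F[p]$.

For actual local first integrals $I_1,I_2$, the equation $d^2u/dv^2=\Pi(du/dv)$ describes the level curves of their constant linear combinations. The flow preserves this family of curves, so (9) holds. The jets of $I_1,I_2$ at a generic point can be prescribed freely, so (9) is an identity in $\mathcal A_n[p]$. This contradicts Lemma 4.

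Hence $\mathcal G=\Gamma_n$, and comparison of dimensions gives $\mathfrak m=0$. ∎

Lemma 5, for all $n$, expresses the maximality of the Galois groupoid of (2).

*Proof of Theorem 1.* Take a small polydisc about a generic point of the domain of $H$. Let $\mathbb M$ be its field of meromorphic functions, with derivation $\mathcal D+N\partial_T$, and let $\mathbb M_0$ be the subfield of constants. Choose holomorphic functions $I_1,I_2,I_3$ of $(x,y,z)$ solving the equations above. Their derivatives define a differential homomorphism $\mathcal A_n\to\mathbb M$. It is injective by Lemma 5, so $\mathbb E\subset\mathbb M$.

No $h\in\mathbb E$ satisfies $\mathcal Dh=N$. Otherwise $\sigma\mapsto\sigma h-h$ would be an algebraic homomorphism $\Gamma_n\to(\mathbb C,+)$. Such a homomorphism vanishes on $GL_2$. It also vanishes on $U$, because the scalar matrices act on $U/[U,U]$ with nonzero weight. So $h$ would lie in $\mathbb F$, contrary to (6).

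Adjoining the primitive $T$ of $N$ to $\mathbb E$ therefore adds no constants. A differential field is linearly disjoint, over its own constants, from the constants of any extension [Kolchin, 1973, Chap. II]. Hence the derivatives $\partial_u^i\partial_v^jI_l$, $1\le i+j\le n$, are algebraically independent over the compositum $\mathbb F(T)\mathbb M_0$.

On a small enough polydisc, $H=\Psi(I_1,I_2,I_3-T)$. All derivatives of $\Psi$, evaluated at these arguments, lie in $\mathbb M_0$. Some first derivative $\Psi_l$ is nonzero. By the chain rule, replacing the derivatives of $I_l$ by those of $H$ is an invertible triangular change of generators over $\mathbb M_0$. So the functions $\partial_u^i\partial_v^jH$, $1\le i+j\le n$, are algebraically independent over $\mathbb F(T)$.

Passing from $(u,v)$ to $(y,z)$ is another invertible triangular change, and $n$ is arbitrary. ∎

## 4. Analytical Results on Chaos

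**Theorem 2.** *Fix positive values of all parameters of (1) except $A$, with*

$$K>D_1+\frac{2C}D. \tag{10}$$

*There are $A_0,k_0>0$ with the following property. For every $A>A_0$, system (1) has a compact invariant set in the open positive octant on which a Poincaré return map is semiconjugate to the full shift on at least $k_0A$ symbols. On this set the flow has positive topological entropy and an ergodic invariant measure with a positive Lyapunov exponent.*

Condition (10) says exactly that the $X$–$Y$ subsystem has a linearly unstable positive equilibrium.

The mechanism is as follows. An outbreak of $Z$ makes $Y$ collapse, and then $Z$ collapses too. While $Z$ recovers, $X$ and $Y$ oscillate. The number of oscillations is of order $A$ and depends on the size of the outbreak. The final phase of the oscillation fixes the size of the next outbreak. This resembles the stretching of phase in kicked limit cycles [Wang & Young, 2003], although here the system produces its own kicks.

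Put $\varepsilon=1/A$, $\gamma=KD$, $x_*=C/\gamma$ and $d_0=BD_2/K$. In the original time $t$, system (2) is

$$
\varepsilon\dot x=\frac{x(g-y)}{x+a},\qquad
\dot y=\gamma y(x-x_*)-\eta,\qquad
\dot z=z\Big(\frac{fy}\varepsilon-F\Big), \tag{11}
$$

where $\eta=yz/(\varepsilon(y+\varepsilon d_0))$. The region $0<x\le1$, $y>0$, $z>0$ is forward invariant.

Write $g=y_f-(x-x_f)^2$, with $x_f=(1-a)/2$ and $y_f=(1+a)^2/4$. Condition (10) means $x_*<x_f$. In particular, $a<1$, $y_f>a$ and $\gamma>C$. Let $y_m\in(0,a)$ be the unique solution of

$$y_m-a\log y_m=y_f-a\log y_f,$$

and fix $y_m<y_-<y_+<y_f$. Put

$$
x_+(y)=x_f+\sqrt{y_f-y},\qquad
M=\int_{y_m}^{y_f}\frac{dy}{\gamma(x_+(y)-x_*)}+\frac{y_f-y_m}C>0 .
$$

All estimates below hold as $\varepsilon\to0$, uniformly in the stated initial data. The letter $k$ denotes positive constants independent of $\varepsilon$.

We first need a version of the classical relaxation cycle [Rinaldi & Muratori, 1992] that allows a small forcing.

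**Lemma 6.** *Consider the first two equations of (11), with any continuous $\eta(t)\in[0,\varepsilon]$. Let $y(0)=y_-$ and $x(0)\in[x_f,1]$. For small $\varepsilon$ there is a time $\tau=O(1)$ at which again $y(\tau)=y_-$ and $x(\tau)\in[x_f,1]$. Moreover, uniformly in $\eta$:*

- *$\int_0^\tau y\,dt=M+o(1)$;*
- *$y\ge y_m/2$ and $|\log x|=O(1/\varepsilon)$ on $[0,\tau]$;*
- *on $[0,\tau]$ the orbit meets the line $x=x_*$ exactly twice, first leftwards at height $y_f+o(1)$, then rightwards at height $y_m+o(1)$.*

*Proof.* Let $\rho=x+a\log x$, so that $\varepsilon\dot\rho=g(x)-y$. There are four phases.

(i) While $y<y_f$, we have $\dot x>0$ on the line $x=x_f$. So $x\ge x_f$ and $\dot y\ge k$, and $y$ reaches $y_f$ at a time $\tau_1=O(1)$.

Fix a small $\nu>0$. While $y\le y_f-\nu$, the point $x_+(y)$ moves with bounded speed. Whenever $|x-x_+(y)|\ge\nu$, $x$ moves towards it with speed at least $k\nu^2/\varepsilon$. So in this range $|x-x_+(y)|\le\nu$ after a time $o(1)$. Since $\nu$ is arbitrary,

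$$\int_0^{\tau_1}y\,dt=\int_{y_-}^{y_f}\frac{dy}{\gamma(x_+(y)-x_*)}+o(1).$$

(ii) Let $x_1=(x_*+x_f)/2$. As long as $x\ge x_1$ we still have $\dot y\ge k$, so $\varepsilon\dot\rho\le-k(t-\tau_1)$. Hence $x$ reaches $x_1$ within a time $O(\sqrt\varepsilon)$.

On $[0,x_1]$ we have $g\le g(x_1)<y_f$. So $x$ then falls monotonically to $\varepsilon$ within a time $O(\varepsilon|\log\varepsilon|)$. Throughout this phase $y=y_f+o(1)$. Call its final time $\tau_2$.

(iii) While $x\le\varepsilon$ and $s=t-\tau_2$ is bounded,

$$
y=y_fe^{-Cs}+o(1),\qquad
\varepsilon\big(\rho(t)-\rho(\tau_2)\big)=as-\frac{y_f}C\big(1-e^{-Cs}\big)+o(1).
$$

The main term in the second formula is negative for $0<s<s_0$ and positive for $s>s_0$, where $y_fe^{-Cs_0}=y_m$. Since $y_f>a$, $x$ decreases on an initial interval of fixed length. Hence $x$ first returns to $\varepsilon$ at $s=s_0+o(1)$. This phase contributes $(y_f-y_m)/C+o(1)$ to $\int y\,dt$.

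(iv) On $[0,x_f]$ we have $g\ge a>y_m$. So $x$ rises monotonically to $x_f$ within a time $O(\varepsilon|\log\varepsilon|)$, with $y=y_m+o(1)$. Then $y$ climbs to $y_-$ as in (i).

Combining the four phases gives all the assertions. ∎

*Proof of Theorem 2.* We follow an orbit that starts at $t=0$ in the rectangle

$$\mathcal R=\{\exp(-\varepsilon^{-2})\le x\le1,\ \ y_-\le y\le y_+,\ \ z=\varepsilon^2\},$$

with $y(0)=y_0$.

*The outbreak.* The function $W=z+fy^2/2+\varepsilon d_0fy$ satisfies

$$\dot W=-Fz+\gamma fy(y+\varepsilon d_0)(x-x_*).$$

For $t\le1$ we have $y\le y_+e^\gamma$, so $W$, $z$ and $\dot W$ are bounded. Thus $W=fy_0^2/2+o(1)$ for $t\le\sqrt\varepsilon$.

While $y\ge y_-/2$, $z$ grows at an exponential rate at least $k/\varepsilon$. Since $z$ is bounded, $y$ reaches $y_-/2$ within a time $O(\varepsilon|\log\varepsilon|)$. After that, for $t\le\sqrt\varepsilon$, the estimate for $W$ gives $z\ge fy_-^2/4$, and hence $\dot y/y\le-k/\varepsilon$. So $y$ first reaches $\varepsilon^2$ at a time $t_1=O(\varepsilon|\log\varepsilon|)$, and

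$$z(t_1)=fy_0^2/2+o(1),\qquad |\log x(t_1)|=O(\varepsilon^{-2}).$$

*The collapse.* As long as $y\le\varepsilon^2$, we have $\dot z=-(F+O(\varepsilon))z$. The identity $1-x=\varepsilon\dot x/x+y/(x+a)$ gives

$$0\le\int_{t_1}^t(1-x)\,dt'\le O(1/\varepsilon)+\varepsilon^2(t-t_1)/a. \tag{12}$$

Integrating $\dot y/y$, we obtain

$$
\log\frac{y(t)}{\varepsilon^2}=\big(\gamma-C+O(\varepsilon^2)\big)(t-t_1)-(1+O(\varepsilon))\frac{z(t_1)-z(t)}{Fd_0\varepsilon^2}+O(1/\varepsilon). \tag{13}
$$

So $y$ returns to $\varepsilon^2$ at a finite first time $t_2$.

On $[t_1,t_1+1]$, $z$ is bounded below and $y$ decreases. Hence $t_2\ge t_1+1$ and $z(t_1)-z(t_2)\ge k$. Then (13) gives $t_2-t_1\ge k/\varepsilon^2$, and therefore $z(t_2)=o(1)$. Using (13) once more,

$$\varepsilon^2(t_2-t_1)=\frac{z(t_1)}{Fd_0(\gamma-C)}+o(1).$$

At time $t_2$ we thus have

$$\varepsilon^2\log z=-\frac{fy_0^2}{2d_0(\gamma-C)}+o(1). \tag{14}$$

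By (12), $x$ has exceeded $x_f$ before $t_2$. It stays above $x_f$ while $y<y_f$.

While $y\le y_-$ and $t-t_2\le\varepsilon^{-1/2}$, $\log z$ changes by $o(\varepsilon^{-2})$. So (14) persists, $\eta/y\le z/(d_0\varepsilon^2)=o(1)$, and $\dot y/y\ge k$. Hence $y$ reaches $y_-$ at a time $t_3=t_2+O(|\log\varepsilon|)$, at which (14) still holds.

*The recovery.* As long as $z\le\varepsilon^2$, we have $\eta\le z/\varepsilon\le\varepsilon$. So Lemma 6 applies repeatedly from $t_3$ on. To apply it to a final incomplete cycle, continue $\eta$ as a constant.

During these cycles $y\ge y_m/2$, so $\dot z>0$. Each complete cycle increases $\varepsilon\log z$ by $fM+o(1)$. By (14), $z$ returns to $\varepsilon^2$ at a time $t_4$, and the number of complete cycles before $t_4$ is

$$n=\frac{y_0^2+o(1)}{2\varepsilon d_0(\gamma-C)M}. \tag{15}$$

Let $\mathcal P(r)$ be the position at time $t_4$ of the orbit starting at $r\in\mathcal R$. The time $t_4$ is the second positive time at which $z=\varepsilon^2$, and both crossings are transversal. The crossings that define $t_1$ and $t_3$ are also transversal. So $t_3$, $t_4$ and $\mathcal P$ are continuous on $\mathcal R$. As the map to the next upward crossing of $z=\varepsilon^2$, $\mathcal P$ is injective. By Lemma 6, the $x$ coordinate of $\mathcal P(r)$ lies in $[\exp(-\varepsilon^{-2}),1]$.

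*The horseshoe.* On $[t_3,t_4]$ the point $(x,y)$ avoids the segment $\{x_*\}\times[y_-,y_+]$. Follow its polar angle about the midpoint of this segment continuously, starting in $(-\pi/2,\pi/2)$ at time $t_3$. Let $\Theta(r)$ be the value at time $t_4$.

The function $\Theta$ is continuous on $\mathcal R$, and $\Theta=2\pi n+O(1)$ by Lemma 6. If $\Theta(r)\equiv\pi/2\pmod{2\pi}$, then $\mathcal P(r)$ has $y>y_+$. If $\Theta(r)\equiv-\pi/2\pmod{2\pi}$, then $\mathcal P(r)$ has $y<y_-$.

By (15), the minimum of $\Theta$ on the top edge $y=y_+$ exceeds its maximum on the bottom edge $y=y_-$ by at least $k/\varepsilon$. So there are at least $k_0/\varepsilon$ integers $j$ for which the interval $[(j-\frac12)\pi,(j+\frac12)\pi]$ lies between these two values. For each such $j$ put

$$\mathcal R_j=\{r\in\mathcal R:\ \mathcal P(r)\in\mathcal R,\ \ |\Theta(r)-j\pi|\le\pi/2\}.$$

These sets are compact. They are pairwise disjoint, because $\mathcal P(r)\notin\mathcal R$ when $\Theta(r)$ is an odd multiple of $\pi/2$.

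We finish with the usual path stretching argument [Kennedy & Yorke, 2001; Papini & Zanolin, 2004]. Call a path in $\mathcal R$ *crossing* if it joins the bottom and top edges. For each $j$, a crossing path has a subpath on which $\Theta$ runs from one end of $[(j-\frac12)\pi,(j+\frac12)\pi]$ to the other without leaving it. Along the image of this subpath, $y$ passes from below $y_-$ to above $y_+$, or conversely. So a further subpath lies in $\mathcal R_j$ and is mapped by $\mathcal P$ onto a crossing path.

By induction, every finite word in the symbols $j$ is the itinerary of some point. By compactness, so is every doubly infinite sequence. Let $\Lambda$ be the set of points whose full $\mathcal P$-orbit stays in $\bigcup_j\mathcal R_j$. It is compact, and the itinerary map is a continuous semiconjugacy from $\mathcal P|_\Lambda$ onto the full shift.

The orbits through $\Lambda$ form a compact invariant set in the open positive octant. For fixed $A$ the return time is bounded, so the flow on this set has positive topological entropy. The variational principle gives an ergodic measure of positive entropy. The entropy of this measure is at most the sum of its positive Lyapunov exponents [Ruelle, 1978], so one exponent is positive. ∎

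## 5. Conclusion

Theorem 1 replaces the verdict of the Painlevé test by a proof, valid for every positive choice of the parameters. It excludes all differentially algebraic first integrals, including local and time dependent ones, and it excludes a differentially algebraic formula for the general solution. Since it holds everywhere in parameter space, nonintegrability in this sense cannot single out control parameters. This supports the criticism of [Rai, 1995] made by Joy [1996].

Theorem 2 gives chaos for all large $A$ throughout the open region (10). The values simulated in [Joy, 1996] include $C=1$, $D=0.05$, $D_1=10$ and $K=50$, which lie exactly on the boundary of this region. The theorem applies to that parameter set as soon as $K$ is raised above 50 by any amount. It does not cover $K=50$ itself, give a numerical value of $A_0$, or assert that the chaotic set is an attractor.
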